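\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\journal{}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\lm}{\lambda}
\newcommand{\dl}{\delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hH}{\mathscr{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\FC}{\mathcal{F}C_b^\infty}
\newcommand{\Cov}{\operatorname{Cov}}
\begin{document}
\begin{frontmatter}
\title{Sobolev spaces of all orders on $H$-convex sets in Wiener space}
\author{Claude}
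\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Sobolev spaces $W^{r,p}(U)$, defined by differentiation along lines, on a subset $U$ of an abstract Wiener space.
We prove that smooth cylindrical functions are dense in $W^{r,p}(U)$ for every measurable $H$-convex set $U$ of positive measure, every order $r$, and every $1\le p<\infty$.
No openness is assumed, and the indicator function of $U$ may be replaced by any $H$-log-concave weight.
The proof averages local polynomial approximations over a Gaussian localization of the measure.
\end{abstract}
\end{frontmatter}

\section{Introduction}
A Sobolev function on a bounded convex domain of $\R^n$ extends to a Sobolev function on $\R^n$, and is therefore a limit of globally smooth functions.
In infinite dimensions the first of these properties is lost.
Bogachev, Pilipenko and Shaposhnikov \cite[Theorem~2.4]{BPS} found a convex set of positive Gaussian measure that carries, for each $p\in[1,\infty)$, a function of class $W^{1,p}$ with no extension of the same class.
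This paper is about the second property.

Let $(E,H,\mu)$ be an abstract Wiener space, $\fM(E)$ the $\mu$-completion of its Borel $\sigma$-field, and $\FC(E)$ the space of smooth cylindrical functions.
For a set $U\in\fM(E)$ of positive measure, we ask whether
\begin{equation}\label{eq:property}
\FC(E)|_U\text{ is dense in }W^{r,p}(U).
\end{equation}
Here $W^{r,p}(U)$ consists of the functions whose derivatives up to order $r$, taken along lines in $U$, have Hilbert--Schmidt norms in $L^p$; see Section~2.
Property \eqref{eq:property} says that the maximal and the minimal Sobolev spaces on $U$ agree, and it implies that $W^{r,p}(E)|_U$ is dense in $W^{r,p}(U)$.
Hino proved it for $r=1$ and $p=2$, first for convex sets with nonempty interior \cite{Hi03}, and then in the following form.

\begin{thm}[{\cite[Theorem~1.2]{Hi11}}]\label{th:before}
Let $U\in\fM(E)$ be an $H$-convex and $H$-open set with $\mu(U)>0$. Then \eqref{eq:property} holds for $r=1$ and $p=2$.
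\end{thm}

The set $U$ is \emph{$H$-convex} if $\{h\in H\mid w+h\in U\}$ is convex for each $w\in E$, and \emph{$H$-open} if this subset of $H$ is always open.
Recently, Wang, Yu, Zhang, Zhang and Zhao \cite[Theorem~1.2]{WYZZZ} proved the density of cylindrical functions in Gaussian Sobolev spaces of arbitrary order and exponent on open subsets of $\ell^2$ that satisfy a strong segment condition.
Their class contains the open convex sets, as well as many nonconvex ones.

All these results assume some kind of openness, and this is a real restriction.
There are closed convex sets of positive Wiener measure that contain no $H$-open set of positive measure, even up to a null set.
The Brownian paths lying below a borderline upper function form such a set (Section~4).
We show that convexity alone is enough, for all orders and all finite exponents.

\begin{thm}\label{th:main}
Let $r\in\N$ and $1\le p<\infty$.
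\begin{enumerate}
\item Property \eqref{eq:property} holds for every $H$-convex set $U\in\fM(E)$ with $\mu(U)>0$.
\item More generally, if $\nu$ is a probability measure with an $H$-log-concave density with respect to $\mu$, then $\FC(E)$ is dense in $W^{r,p}(\nu)$.
\end{enumerate}
\end{thm}

An $\fM(E)$-measurable function $\rho\colon E\to[0,\infty)$ is called \emph{$H$-log-concave} if $h\mapsto\rho(w+h)$ is log-concave on $H$ for each $w\in E$.
It may vanish on a set of positive measure, and (i) is the case $\rho=1_U/\mu(U)$ of (ii).

The proof of Theorem~\ref{th:before} dilates a function in finitely many directions and then cuts it off just outside $U$.
This requires some room around the points of $U$, which we do not have.
We follow instead another Euclidean scheme, familiar from \cite{BH70,Jo}: approximate $f$ on each small cube by a polynomial of degree less than $r$, and glue the polynomials with a partition of unity.
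To make the constants independent of the dimension, we replace the cubes by Gaussian bumps.
The resulting decomposition of $\nu$ is Eldan's stochastic localization \cite{El} at a fixed time, in the form described in \cite[Section~4]{KP} and \cite[Section~5]{KL}.
Its pieces are uniformly log-concave, so that Caffarelli's contraction theorem \cite{Ca} supplies the Poincar\'e inequalities that we need.

The exponent $p=1$ causes an additional difficulty.
The dimension-free bounds for the derivatives of a Gaussian average hold in $L^q$ only for $q>1$.
We therefore damp each bump by the factor $b^{-1/2}$, where $b$ is a local average of the size of the derivatives of $f$.
The damped partition of unity is still uniformly log-concave, and it provides the missing integrability.

Section~2 defines the Sobolev spaces and collects three inequalities for log-concave measures.
Theorem~\ref{th:main} is proved in Section~3.
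Section~4 contains the example mentioned above and some consequences.

\section{Framework and preliminary propositions}
Throughout, $E$ is an infinite-dimensional real separable Banach space, $\mu$ is a nondegenerate centered Gaussian measure on $E$, and $H$ is its Cameron--Martin space.
We use the customary inclusions $E^*\subset H\subset E$, and write $\la\cdot,\cdot\ra$ both for inner products and for the pairing of $E^*$ with $E$.
Tensor products of Hilbert spaces carry the Hilbert--Schmidt norm, and all Hilbert norms are denoted by $|\cdot|$.
The space $\FC(E)$ consists of the functions $w\mapsto F(\la l_1,w\ra,\dots,\la l_k,w\ra)$ with $l_i\in E^*$ and $F\in C_b^\infty(\R^k)$.
For a probability measure $\lm$ and Hilbert space valued functions $u$ and $v$, we put
\[
\Cov_\lm(u,v)=\int\Bigl(u-\int u\,d\lm\Bigr)\otimes v\,d\lm .
\]

Fix an orthonormal basis $\{e_i\}_{i=1}^\infty$ of $H$ contained in $E^*$.
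Let $G_N$ be the span of $e_1,\dots,e_N$, identified with $\R^N$, and let
\[
Q_Nw=\sum_{i=1}^N\la e_i,w\ra e_i,\qquad P_Nw=w-Q_Nw,\qquad G_N^\perp=P_N(E).
\]
Under $\mu$, the maps $P_N$ and $Q_N$ are independent, and $Q_N$ is a standard Gaussian vector.

\begin{prop}\label{prop:tail}
Let $\lm\ll\mu$ be a probability measure and $u\in L^1(\lm)$.
Then the conditional expectation $\EE_\lm[u\mid P_N]$ converges to $\int u\,d\lm$, both $\lm$-a.e.\ and in $L^1(\lm)$, as $N\to\infty$.
\end{prop}
\begin{proof}
The $\sigma$-fields $\sigma(P_N)$ decrease.
A set in their intersection is invariant under translations by $\bigcup_NG_N$, so its $\mu$-measure is $0$ or $1$ by \cite[Corollary~2.5.4]{Bo}.
The same is then true of its $\lm$-measure, and the reverse martingale convergence theorem applies.
\end{proof}

Let $\nu=\rho\mu$ be a probability measure with an $H$-log-concave density $\rho$.
For $y\in G_N^\perp$, denote by $\Omega_{N,y}$ the interior of the convex set $\{x\in G_N\mid\rho(y+x)>0\}$.
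The conditional law of $Q_N$ given $P_N=y$ has a density proportional to $\rho(y+x)e^{-|x|^2/2}$.
It is carried by $\Omega_{N,y}$, where this density is continuous and positive.

\begin{defn}\label{def:W}
Let $\hH$ be a separable Hilbert space and $1\le p<\infty$.
A function $u\in L^p(\nu;\hH)$ belongs to $W^{1,p}(\nu;\hH)$ if there is $Du\in L^p(\nu;H\otimes\hH)$ with the following property.
For each $i\in\N$ and $v\in\hH$, and for $\mu$-a.e.\ $w$, the function $t\mapsto\la u(w+te_i),v\ra$ has a locally absolutely continuous version on the interior of the interval $\{t\mid\rho(w+te_i)>0\}$, with derivative $\la Du(w+te_i),e_i\otimes v\ra$.

For $r\ge2$, we write $u\in W^{r,p}(\nu;\hH)$ if $u\in W^{1,p}(\nu;\hH)$ and $Du\in W^{r-1,p}(\nu;H\otimes\hH)$.
The norm is $\sum_{k=0}^r\|D^ku\|_{L^p(\nu)}$.
We omit $\hH$ when $\hH=\R$, and write $W^{r,p}(U)$ when $\rho=1_U/\mu(U)$.
\end{defn}

These are Banach spaces, because a sequence converging in $L^p(\nu)$ has a subsequence converging locally in $L^1$ on the interior of almost every one of the intervals above.
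If $u\in W^{1,p}(\nu;\hH)$, integration by parts along lines shows that, for every $N$ and almost every $y\in G_N^\perp$, the components of $u(y+\cdot)$ belong to $W^{1,1}_{\mathrm{loc}}(\Omega_{N,y})$, and their gradients are given by $Q_NDu(y+\cdot)$.
Here and below, a projection applied to $Du$ acts on the first factor.
Since distributional derivatives commute, the tensors $D^kf$ are symmetric for $f\in W^{r,p}(\nu)$ and $k\le r$.

We turn to finite dimensions.
A probability measure on $\R^N$ is called \emph{log-concave at scale $\dl$} if its density is the product of $e^{-|x|^2/(2\dl^2)}$ and a log-concave function.

\begin{thm}[{\cite{Ca}; see also \cite[Theorem~1]{FGP}}]\label{th:caff}
A compactly supported probability measure on $\R^N$ that is log-concave at scale $1$ is the image of the standard Gaussian measure under a $1$-Lipschitz map $T\colon\R^N\to\R^N$.
\end{thm}

The inequalities in the next lemma are of a well-known type.
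We include the proof because we need them for vector-valued weakly differentiable functions, with constants that depend on neither dimension.

\begin{lem}\label{lem:finite}
Let $\lm$ be log-concave at scale $\dl$ on $\R^N$, and let $\Omega$ be the interior of its support.
Let $\dim\hH<\infty$ and $u\in W^{1,1}_{\mathrm{loc}}(\Omega;\hH)\cap L^1(\lm;\hH)$.
Then, for $1\le q<\infty$,
\begin{equation}\label{eq:P}
\Bigl\|u-\int u\,d\lm\Bigr\|_{L^q(\lm)}\le c_q\,\dl\,\|\nabla u\|_{L^q(\lm)},
\end{equation}
where $c_q$ depends only on $q$. If $u$ is bounded, then also
\begin{equation}\label{eq:C}
|\Cov_\lm(x,u)|\le\dl^2\int|\nabla u|\,d\lm,
\end{equation}
where $x$ stands for the identity map of $\R^N$.
\end{lem}
\begin{proof}
We may assume that $\dl=1$ and that the right-hand sides are finite.
Exhaust $\Omega$ by compact convex bodies $K$.
By Fatou's lemma and dominated convergence, it is enough to treat the normalized restriction of $\lm$ to $K$, which is again log-concave at scale $1$.
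The density of $\lm$ is bounded above and below near $K$, so mollification reduces the problem to functions $u$ that are smooth near $K$.

Take $T\colon\R^N\to K$ from Theorem~\ref{th:caff}.
The function $v=u\circ T$ is Lipschitz, and $|\nabla v|\le|\nabla u|\circ T$ a.e.
Let $\xi$ and $\xi'$ be independent standard Gaussian vectors, and let $v'$ denote the Jacobian matrix of $v$.
The Maurey--Pisier inequality \cite[Theorem~2.2]{Pi} states that
\[
\|v(\xi)-\EE v(\xi)\|_{q}\le\tfrac\pi2\,\|v'(\xi)\xi'\|_{q}.
\]
For a fixed matrix $A$, the norm $\|A\xi'\|_q$ is at most $|A|$ times a constant depending only on $q$.
This gives \eqref{eq:P}.
Next, the Gaussian covariance identity, applied to the components of $T$ and $v$, reads
\[
\Cov_\lm(x,u)=\int_0^1\EE\Bigl[T'\bigl(t\xi+\sqrt{1-t^2}\,\xi'\bigr)\,v'(\xi)^{\mathsf T}\Bigr]dt .
\]
Since $T'$ has operator norm at most $1$, we obtain \eqref{eq:C}.
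\end{proof}

The last lemma of this section bounds the derivatives of an average over exponential tilts.
Its proof combines Appell polynomials with an iterated Poincar\'e inequality.
Such derivatives and polynomials also play a central role in recent work on the Kannan--Lov\'asz--Simonovits conjecture; see \cite{BK} and \cite[Section~3]{BKL}.

\begin{lem}\label{lem:tilt}
Let $\lm$ be log-concave at scale $\dl$ on $\R^n$, and let $\lm_h$ be the probability measure proportional to $e^{\la h,z\ra}\lm(dz)$.
Let $\dim\hH<\infty$, and let $u\in C^1(\R^n;\hH)\cap L^1(\lm;\hH)$ satisfy $|\nabla u|\in L^{3/2}(\lm)$.
Then, for $m\ge1$,
\[
\biggl|\Bigl(\nabla_h^m\int u\,d\lm_h\Bigr)_{h=0}\biggr|\le C_m\,\dl^{m+1}\|\nabla u\|_{L^{3/2}(\lm)},
\]
where $C_m$ depends only on $m$.
\end{lem}
\begin{proof}
We may assume that $\int u\,d\lm=0$.
By \eqref{eq:P}, $u\in L^{3/2}(\lm;\hH)$.
As $\lm$ has all exponential moments, we can differentiate under the integral sign.
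The tensor to be estimated is thus
\[
S=\int A_m\otimes u\,d\lm,\qquad\text{where}\quad A_k(z)=\Bigl(\nabla_h^k\frac{d\lm_h}{d\lm}(z)\Bigr)_{h=0}.
\]
We have $A_0=1$ and $\int A_k\,d\lm=0$ for $k\ge1$.
Differentiating $d\lm_h/d\lm$ in $z_i$ multiplies it by $h_i$, so $\partial_iA_k$ is the symmetrization of $k\,e_i\otimes A_{k-1}$.

For $0\le k\le m$, let $S_k(z)$ be the contraction of $S$ with $A_k(z)$ in the first $k$ factors.
The tensor $S$ is symmetric in its first $m$ factors.
Hence $S_0=S$, and for $k\ge1$ we have $\int S_k\,d\lm=0$ and $|\nabla S_k|=k|S_{k-1}|$.
Applying \eqref{eq:P} $m$ times with $q=3$, we get $\|S_m\|_{L^3(\lm)}\le m!\,(c_3\dl)^m|S|$.
Consequently,
\[
|S|^2=\int\la S_m,u\ra\,d\lm\le m!\,(c_3\dl)^m|S|\cdot c_{3/2}\,\dl\,\|\nabla u\|_{L^{3/2}(\lm)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
It suffices to prove (ii).
Fix $\nu=\rho\mu$ and $f\in W^{r,p}(\nu)$.
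For each $\eps\in(0,1]$ we construct a smooth function $g$ of finitely many coordinates, and at the end we let $\eps\to0$.
The letter $C$ denotes constants that depend only on $r$, $p$, and the exponent $q$ where one occurs.
In particular, they do not depend on $\eps$ or on the dimension $n$ chosen below.

For $n\in\N$ and $0\le j\le r$, put $f_j=Q_n^{\otimes j}D^jf$, so that $f_0=f$.
By dominated convergence, we can fix $n=n(\eps)$ so large that
\begin{equation}\label{eq:theta}
\theta:=\eps^{-r}\sum_{j=1}^r|D^jf-f_j|\quad\text{satisfies}\quad\|\theta\|_{L^p(\nu)}\le\eps .
\end{equation}
We set
\[
\Theta_0=1+\sum_{j=0}^r|D^jf|,\qquad\Theta=\Theta_0+\theta .
\]
The function $f_j$ takes its values in the symmetric tensors of $G_n^{\otimes j}$, and $|f_j|\le\Theta$.
For $j<r$, it belongs to $W^{1,p}(\nu;G_n^{\otimes j})$, and
\begin{equation}\label{eq:Dfj}
Q_nDf_j=f_{j+1},\qquad|P_nDf_j|\le|D^{j+1}f-f_{j+1}|\le\eps^r\Theta .
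\end{equation}

We now localize $\nu$.
Write $X$ for the map $Q_n\colon E\to G_n$, and $\ph$ for the density of the centered Gaussian measure on $G_n$ with covariance $\eps^2I$.
For $z\in G_n$, define
\[
M(z)=\int_E\ph(z-X)\,d\nu,\qquad\nu_z=\frac{\ph(z-X)}{M(z)}\,\nu .
\]
Expectation and covariance with respect to $\nu_z$ are denoted by $\EE_z$ and $\Cov_z$.
By Fubini's theorem, every nonnegative measurable function $\Psi$ on $G_n\times E$ satisfies
\begin{equation}\label{eq:fubini}
\int_E\int_{G_n}\Psi(z,w)\,\ph(z-X(w))\,dz\,\nu(dw)=\int_{G_n}\EE_z[\Psi(z,\cdot)]\,M(z)\,dz .
\end{equation}
The product of $\ph$ with any polynomial is bounded.
Hence, for $u\in L^1(\nu)$, the product of $u$ with any polynomial in $X$ is $\nu_z$-integrable, the function $z\mapsto\EE_zu$ is smooth, and
\begin{equation}\label{eq:dz}
\nabla_z\EE_zu=\eps^{-2}\Cov_z(X,u).
\end{equation}
The density of $\nu_z$ with respect to $\mu$ is again $H$-log-concave, and it is positive exactly where $\rho$ is.
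So $W^{1,1}(\nu_z;\hH)$ is defined, and it contains $W^{1,p}(\nu;\hH)$ as well as the $\hH$-valued polynomials in $X$.

\begin{lem}\label{lem:local}
Let $\dim\hH<\infty$ and $u\in W^{1,1}(\nu_z;\hH)$, and put $\Gamma(u)=\eps|Q_nDu|+|P_nDu|$.
\begin{enumerate}
\item For $1\le q<\infty$, we have $\|u-\EE_zu\|_{L^q(\nu_z)}\le c_q\|\Gamma(u)\|_{L^q(\nu_z)}$.
\item If $|X||u|\in L^1(\nu_z)$, then $|\Cov_z(X,u)|\le\eps\,\EE_z\Gamma(u)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $N>n$, and write the points of $G_N$ as $\eps x'+x''$ with $x'\in G_n$ and $x''\in G_N\cap G_n^\perp$.
Under $\nu_z$, the conditional law of $(x',x'')$ given $P_N=y$ has a density proportional to
\[
\rho(y+\eps x'+x'')\,\exp\Bigl(\frac{\la z,x'\ra}{\eps}-\frac{\eps^2|x'|^2}{2}\Bigr)\cdot\exp\Bigl(-\frac{|x'|^2+|x''|^2}{2}\Bigr).
\]
It is therefore log-concave at scale $1$.
The gradient of $u$ in the variables $(x',x'')$ has norm at most $\Gamma(u)$.
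We apply Lemma~\ref{lem:finite} for almost every $y$ and integrate over $y$.
This yields
\[
\|u-\EE_z[u\mid P_N]\|_{L^q(\nu_z)}\le c_q\|\Gamma(u)\|_{L^q(\nu_z)}
\]
and, since $X=\eps x'$, for bounded $u$ also
\[
\bigl|\EE_z\bigl[(X-\EE_z[X\mid P_N])\otimes u\bigr]\bigr|\le\eps\,\EE_z\Gamma(u).
\]
Letting $N\to\infty$ and using Proposition~\ref{prop:tail}, we obtain (i) by Fatou's lemma, and (ii) for bounded $u$.
In the general case of (ii), apply the function $t\mapsto L\tanh(t/L)$ to each component of $u$ in an orthonormal basis.
This increases neither $|u|$ nor $\Gamma(u)$, and dominated convergence as $L\to\infty$ finishes the proof.
\end{proof}

Taking $u=\la h,X\ra$ with $h\in G_n$ in (ii), we see that
\begin{equation}\label{eq:cov}
0\le\Cov_z(X,X)\le\eps^2I.
\end{equation}

Next we introduce the local polynomials. Put
\[
b(z)=\EE_z\Theta\ge1 .
\]
Let $\pi_z$ be the unique polynomial on $G_n$ of degree at most $r-1$ such that
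\begin{equation}\label{eq:pi}
\EE_z[\nabla^j\pi_z(X)]=\EE_zf_j\qquad(0\le j\le r-1).
\end{equation}
Indeed, if $\pi_z(x)=\sum_{j<r}\la a_j(z),x^{\otimes j}\ra/j!$ with symmetric tensors $a_j(z)$, then \eqref{eq:pi} is the triangular system
\begin{equation}\label{eq:aj}
a_j(z)=\EE_zf_j-\sum_{i=j+1}^{r-1}\frac{1}{(i-j)!}\bigl\la a_i(z),\EE_z[X^{\otimes(i-j)}]\bigr\ra,
\end{equation}
in which the brackets denote partial contraction.
In particular, the coefficients are smooth in $z$.
We write $\dot\pi_z(x)=\nabla_z\pi_z(x)$, which is a $G_n$-valued polynomial in $x$.
The symbol $\nabla^j$ applied to $\pi_z$ or $\dot\pi_z$ always refers to the variable $x$.
Define
\begin{equation}\label{eq:R}
R(z,x)=\frac1{b(z)}\sum_{j=0}^{r-1}\Bigl(|\nabla^j\pi_z(x)|+\eps^{j+1-r}|\nabla^j\dot\pi_z(x)|\Bigr).
\end{equation}

\begin{lem}\label{lem:poly}
For all $z\in G_n$ and $1\le q<\infty$,
\[
\EE_z|f-\pi_z(X)|\le C\eps^rb(z)\qquad\text{and}\qquad\EE_z[R(z,X)^q]\le C.
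\]
\end{lem}
\begin{proof}
Let $F_j=f_j-\nabla^j\pi_z(X)$ for $0\le j\le r$.
Then $F_r=f_r$, so $\EE_z|F_r|\le b(z)$.
For $j<r$, we have $\EE_zF_j=0$ by \eqref{eq:pi}, and $\Gamma(F_j)\le\eps|F_{j+1}|+\eps^r\Theta$ by \eqref{eq:Dfj}.
Lemma~\ref{lem:local}~(i) with $q=1$ and downward induction on $j$ give
\begin{equation}\label{eq:Fj}
\EE_z|F_j|+\EE_z\Gamma(F_j)\le C\eps^{r-j}b(z)\qquad(0\le j\le r-1).
\end{equation}
The case $j=0$ is the first assertion.

Differentiating \eqref{eq:pi} in $z$ with the help of \eqref{eq:dz}, we find that
\[
\EE_z[\nabla^j\dot\pi_z(X)]=\eps^{-2}\Cov_z(X,F_j),
\]
up to the order of the tensor factors.
By Lemma~\ref{lem:local}~(ii) and \eqref{eq:Fj},
\begin{equation}\label{eq:means}
|\EE_z[\nabla^j\dot\pi_z(X)]|\le C\eps^{r-j-1}b(z),\qquad\text{while}\quad|\EE_z[\nabla^j\pi_z(X)]|\le b(z)
\end{equation}
by \eqref{eq:pi}.
Finally, let $\Pi$ be any vector-valued polynomial on $G_n$ of degree at most $r-1$.
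Since $\Gamma(\nabla^j\Pi(X))=\eps|\nabla^{j+1}\Pi(X)|$, repeated use of Lemma~\ref{lem:local}~(i) shows that
\[
\|\nabla^j\Pi(X)\|_{L^q(\nu_z)}\le C\sum_{i=j}^{r-1}\eps^{i-j}|\EE_z[\nabla^i\Pi(X)]|.
\]
We apply this to $\Pi=\pi_z$ and $\Pi=\dot\pi_z$ and insert \eqref{eq:means}. The second assertion follows.
\end{proof}

The polynomials will be glued together by means of the probability measures
\[
\kappa_x(dz)=\frac{b(z)^{-1/2}\ph(z-x)\,dz}{\int_{G_n}b(z')^{-1/2}\ph(z'-x)\,dz'},\qquad x\in G_n .
\]
Note that $\kappa_{x+h}$ is proportional to $e^{\la h,z\ra/\eps^2}\kappa_x(dz)$.
Let $B(x)=\int b(z)\ph(z-x)\,dz$.
By Jensen's inequality, the denominator above is at least $B(x)^{-1/2}$. Thus, whenever $B(x)<\infty$,
\begin{equation}\label{eq:kappa}
\kappa_x(dz)\le B(x)^{1/2}\,b(z)^{-1/2}\ph(z-x)\,dz .
\end{equation}

\begin{lem}\label{lem:kappa}
For every $x\in G_n$, the measure $\kappa_x$ is log-concave at scale $\sqrt2\,\eps$.
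Moreover, the coefficients $a_j$ are $\kappa_x$-integrable, and $\int a_j\,d\kappa_x$ is a smooth function of $x$.
\end{lem}
\begin{proof}
We have
\[
\log b(z)=\log\int_E\Theta\,e^{\la z,X\ra/\eps^2}\ph(X)\,d\nu-\log\int_Ee^{\la z,X\ra/\eps^2}\ph(X)\,d\nu .
\]
The first logarithm is convex in $z$.
The Hessian of the second is $\eps^{-4}\Cov_z(X,X)$, which is at most $\eps^{-2}I$ by \eqref{eq:cov}.
So $\nabla^2\log b\ge-\eps^{-2}I$, and the Hessian of
$\frac12\log b(z)+|z-x|^2/(2\eps^2)$ is at least $(2\eps^2)^{-1}I$.
This proves the first claim.

In the rest of this proof, the implied constants may depend on all the data.
By \eqref{eq:dz} and \eqref{eq:cov}, the map $z\mapsto\EE_zX$ is Lipschitz.
Together with Lemma~\ref{lem:local}~(i) for $u=X$, this gives $\EE_z|X|^k=O((1+|z|)^k)$ for each $k$.
Hence $|a_j(z)|=O(b(z)(1+|z|)^r)$ by \eqref{eq:aj}.
Choose $L$ with $\nu(|X|\le L)\ge1/2$.
Then $1/M(z)$, and therefore $b(z)$, is $O(\exp((|z|+L)^2/(2\eps^2)))$.
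It follows that
\[
|a_j(z)|\,b(z)^{-1/2}=O\Bigl((1+|z|)^r\exp\frac{(|z|+L)^2}{4\eps^2}\Bigr).
\]
The convolution of such a function with $\ph$ converges absolutely and is smooth.
The denominator in the definition of $\kappa_x$ is smooth and positive, so the proof is complete.
\end{proof}

We can now define the approximating function
\[
g(x)=\int_{G_n}\pi_z(x)\,\kappa_x(dz),\qquad x\in G_n .
\]
It is smooth by Lemma~\ref{lem:kappa}.
The main estimate bounds all its derivatives up to order $r$ by
\[
\Lambda(x)=\int_{G_n}b(z)\bigl(1+R(z,x)^{3/2}\bigr)\ph(z-x)\,dz .
\]
The point is that $b$ enters this expression only to the first power.

\begin{lem}\label{lem:key}
For $x\in G_n$ and $0\le k\le r$, we have $|\nabla^kg(x)|\le C\Lambda(x)$.
\end{lem}
\begin{proof}
Fix $x$ with $\Lambda(x)<\infty$. By \eqref{eq:kappa} and $B\le\Lambda$,
\begin{equation}\label{eq:gain}
\int\bigl(b(z)R(z,x)\bigr)^{3/2}\kappa_x(dz)\le B(x)^{1/2}\int b(z)R(z,x)^{3/2}\ph(z-x)\,dz\le\Lambda(x)^{3/2}.
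\end{equation}
By the Leibniz rule, $\nabla^kg(x)$ is the symmetrization of $\sum_{m=0}^k\binom km T_m$, where
\[
T_m=\Bigl(\nabla_h^m\int\nabla^{k-m}\pi_z(x)\,\kappa_{x+h}(dz)\Bigr)_{h=0}.
\]
The term $T_0$ vanishes if $k=r$, and otherwise $|T_0|\le\Lambda(x)$ by \eqref{eq:R} and \eqref{eq:gain}.

Let $m\ge1$, and consider $u(z)=\nabla^{k-m}\pi_z(x)$ as a function of $z$.
Since $k-m\le r-1$, the definition \eqref{eq:R} gives
\[
|\nabla_zu(z)|\le\eps^{r-1-k+m}\,b(z)R(z,x).
\]
We apply Lemma~\ref{lem:tilt} to $u$ and $\lm=\kappa_x$, with $\dl=\sqrt2\,\eps$ and with $h/\eps^2$ in place of $h$.
In view of \eqref{eq:gain}, we obtain
\[
|T_m|\le C\,\eps^{-2m}\,\eps^{m+1}\,\eps^{r-1-k+m}\Lambda(x)=C\eps^{r-k}\Lambda(x)\le C\Lambda(x).
\]
Symmetrization does not increase the norm, and the lemma follows.
\end{proof}

From now on, $\eps$ runs through the sequence $1,1/2,1/3,\dots$, and we write $g_\eps=g\circ X$ and $\Lambda_\eps=\Lambda\circ X$. These are functions on $E$.

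\begin{lem}\label{lem:UI}
The family $\{\Lambda_\eps^p\}$ is bounded in $L^1(\nu)$ and uniformly integrable.
\end{lem}
\begin{proof}
For a nonnegative function $u\in L^1(\nu)$, put
\[
\mathcal Au=\int_{G_n}(\EE_zu)\bigl(1+R(z,X)^{3/2}\bigr)\ph(z-X)\,dz .
\]
This operator is additive, and $\Lambda_\eps=\mathcal A\Theta$.
For $1\le q<\infty$, Jensen's inequality, \eqref{eq:fubini} and Lemma~\ref{lem:poly} give
\begin{align*}
\int_E(\mathcal Au)^q\,d\nu
&\le\int_{G_n}(\EE_zu)^q\,\EE_z\bigl[(1+R(z,X)^{3/2})^q\bigr]M(z)\,dz\\
&\le C\int_{G_n}\EE_z[u^q]\,M(z)\,dz=C\int_Eu^q\,d\nu .
\end{align*}
For $L>0$, split $\Theta$ into $\Theta_0\wedge L$ and $(\Theta_0-L)^++\theta$.
By \eqref{eq:theta}, this gives $\Lambda_\eps=\Lambda_\eps'+\Lambda_\eps''$ with
\[
\|\Lambda_\eps'\|_{L^{2p}(\nu)}\le CL,\qquad\|\Lambda_\eps''\|_{L^p(\nu)}\le C\bigl(\|(\Theta_0-L)^+\|_{L^p(\nu)}+\eps\bigr).
\]
As $\Theta_0\in L^p(\nu)$ does not depend on $\eps$, the last bound is arbitrarily small for large $L$ and all but finitely many $\eps$.
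This proves the lemma.
\end{proof}

\begin{lem}\label{lem:conv}
As $\eps\to0$, the functions $g_\eps$ converge to $f$ in $L^p(\nu)$.
\end{lem}
\begin{proof}
By \eqref{eq:kappa} and $b\ge1$, we have $\nu$-a.e.
\[
|g_\eps-f|\le B(X)^{1/2}I_\eps,\qquad\text{where}\quad I_\eps=\int_{G_n}|\pi_z(X)-f|\,\ph(z-X)\,dz .
\]
From \eqref{eq:fubini} and Lemma~\ref{lem:poly},
\[
\int_EB(X)\,d\nu=\|\Theta\|_{L^1(\nu)},\qquad\int_EI_\eps\,d\nu\le C\eps^r\|\Theta\|_{L^1(\nu)} .
\]
Since $\|\Theta\|_{L^1(\nu)}\le\|\Theta_0\|_{L^1(\nu)}+1$, it follows that $g_\eps\to f$ in measure.
The family $\{|g_\eps|^p\}$ is uniformly integrable by Lemmas~\ref{lem:key} and~\ref{lem:UI}, and Vitali's theorem applies.
\end{proof}

Let $W_0$ denote the closure of $\FC(E)$ in $W^{r,p}(\nu)$.
By Lemmas~\ref{lem:key} and~\ref{lem:UI}, $g_\eps\in W^{r,p}(\nu)$.
If $\chi\in C_c^\infty(G_n)$ equals $1$ near the origin, then $\chi(X/L)g_\eps$ belongs to $\FC(E)$ and tends to $g_\eps$ in $W^{r,p}(\nu)$ as $L\to\infty$.
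Hence $g_\eps\in W_0$.

Consider the map
\[
J\colon W^{r,p}(\nu)\to L^p\Bigl(\nu;\bigoplus_{k=0}^rH^{\otimes k}\Bigr),\qquad Ju=(u,Du,\dots,D^ru).
\]
It is an isomorphism onto a closed subspace, so $J(W_0)$ is closed, and hence weakly closed.
We have $|Jg_\eps|\le C\Lambda_\eps$.
By Lemma~\ref{lem:UI}, a subsequence of $\{Jg_\eps\}$ converges weakly.
For $p>1$ this follows from reflexivity.
For $p=1$ it follows from Dunford's theorem, by which a bounded and uniformly integrable family of Hilbert space valued functions is relatively weakly compact in $L^1$ \cite[Theorem~IV.2.1]{DU}.
The limit is $Ju$ for some $u\in W_0$, and $u=f$ by Lemma~\ref{lem:conv}.
Thus $f\in W_0$, and Theorem~\ref{th:main} is proved. \qed

\section{Concluding remarks}
\begin{enumerate}
\item Here is a convex set that cannot be reached through $H$-open subsets.
Let $\mu$ be the Wiener measure on $E=\{w\in C[0,1]\mid w(0)=0\}$.
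Put $\ell(t)=\log\log(100/t)$ and
\[
\psi(t)=\sqrt{t\,(2\ell(t)+4\log\ell(t))},\qquad U=\{w\in E\mid w(t)\le\psi(t)\text{ for all }t\in(0,1]\}.
\]
This set is closed and convex.
We use Kolmogorov's test \cite[Sections~1.8 and~4.12]{IM}.
If $\eta>0$ is decreasing and $\sqrt t\,\eta(t)$ is increasing near $0$, then the event that $w(t)<\sqrt t\,\eta(t)$ for all small $t>0$ has probability $1$ or $0$, according as $\int_0\eta e^{-\eta^2/2}\,dt/t$ converges or diverges.
The integral converges for $\eta=\sqrt{2\ell+4\log\ell}$, and with the Markov property this gives $\mu(U)>0$.
It diverges for $\eta=\sqrt{2\ell}$.
The difference of these two functions tends to $0$ as $t\to0$, so
\begin{equation}\label{eq:touch}
\inf_{0<t\le1}\frac{\psi(t)-w(t)}{\sqrt t}\le0\qquad\text{for $\mu$-a.e.\ }w .
\end{equation}

Suppose that $V\in\fM(E)$ is $H$-open and $\mu(V\setminus U)=0$.
The functions $h_t(s)=(s\wedge t)/\sqrt t$ are unit vectors of $H$.
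By the Cameron--Martin theorem, almost every $w$ satisfies $w+\dl h_t\notin V\setminus U$ for all rational $\dl,t\in(0,1]$.
If such a point $w$ lies in $V$, then there is a rational $\dl>0$ with $w+\dl h_t\in U$ for all rational $t$.
This implies $w(t)+\dl\sqrt t\le\psi(t)$ on $(0,1]$, and \eqref{eq:touch} shows that $\mu(V)=0$.
Theorem~\ref{th:main} nevertheless applies to $U$.

\item Theorem~\ref{th:main} shows that $W^{r,p}(\nu)$ does not depend on the basis $\{e_i\}\subset E^*$, since each choice gives the closure of $\FC(E)$ for the same norm.
In \cite{Hi11}, absolute continuity is required along all directions in a subspace $K\subset E^*$ that is dense in $H$.
If the basis is chosen in $K$, the space defined there is a closed subspace of our $W^{1,2}(U)$ containing $\FC(E)|_U$, so the two spaces are equal.
Likewise, the classes $D^{p,1}(U,\mu)$ and $W^{p,1}(U,\mu)$ of \cite{BPS} coincide for every $H$-convex set $U$ of positive measure and every $p\in[1,\infty)$.

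\item The closure of the form $\int_U|Df|^2\,d\mu$ on cylindrical functions is a quasi-regular local Dirichlet form \cite[Theorem~2.1]{Fu}, whose diffusion is called the modified reflecting Ornstein--Uhlenbeck process.
By Theorem~\ref{th:main}, the domain of this form is all of $W^{1,2}(U)$.
The identification of the modified process with the true reflecting process in \cite[Section~4]{Hi11} therefore extends to all $H$-convex sets of positive measure.

\item The range of exponents in Theorem~\ref{th:main} cannot be enlarged to $p=\infty$.
Already for $U=E$, a function of $\la e_1,w\ra$ whose $r$-th derivative has a jump is not a limit of smooth cylindrical functions in $W^{r,\infty}$.
By the example in \cite{BPS}, density cannot be strengthened to the equality $W^{1,p}(E)|_U=W^{1,p}(U)$ either.
Our argument does not cover the nonconvex open sets of \cite{WYZZZ}, nor log-concave measures that are singular with respect to $\mu$.
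For general log-concave measures, a definition by differentiation along lines need not even be available; see \cite[Section~4]{AGSS}.
\end{enumerate}

\end{document}
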